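\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\li}{\operatorname{log\,index}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cofib}{\Sigma A\xrightarrow{f}Y\xrightarrow{h}Z}

\begin{document}

\title{Cyclic words and exponential growth for inert maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Huang and Theriault on exponential growth in the rational homology of free loop spaces and in torsion homotopy groups. No earlier growth theorem is quoted. The statements on free loop spaces come from a single inequality, which bounds Betti numbers from below by a number of cyclic words. We also show that, for finite complexes, the extra hypotheses in those statements can be dropped.
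\end{abstract}

\maketitle

\section{Introduction}

For a simply-connected space $X$, write $\calL X$ for the space of all maps $S^1\to X$ and $\Omega X$ for the subspace of based maps. This paper gives a short proof of a theorem of Huang and Theriault~\cite{HT} about two kinds of growth: that of the rational Betti numbers of $\calL X$, and that of the torsion in $\pi_*(X)$.

The first kind matters in geometry because, by work of Gromov~\cite{Gr}, it forces a generic metric on a closed manifold to have many closed geodesics. A simply-connected finite complex $X$ is \emph{rationally hyperbolic} when $\pi_*(X)\otimes\Q$ is infinite dimensional. Vigu\'e-Poirrier~\cite{V} predicted that the Betti numbers of $\calL X$ then grow exponentially, and verified this for wedges of spheres. Lambrechts~\cite{La} treated connected sums.

Growth of a graded vector space $V$ of finite type is measured by
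\[\li(V)=\limsup_n\frac{\log\dim V_n}{n},\]
and $\li(\pi_*(X))$ stands for $\li(\pi_*(X)\otimes\Q)$. The next two notions are due to F\'elix, Halperin and Thomas~\cite{FHT2}.

\begin{definition}\label{controlled}
Suppose that $0<\li(V)<\infty$. We say $V$ has \emph{controlled exponential growth} if, given any $\lambda>1$, the quotient $(\log\dim V_n)/n$ converges to $\li(V)$ along some sequence of degrees with $n_i<n_{i+1}<\lambda n_i$.
\end{definition}

\begin{definition}
The space $\calL X$ has \emph{good exponential growth} if $H_*(\calL X;\Q)$ has controlled exponential growth and has the same log index as $H_*(\Omega X;\Q)$.
\end{definition}

The second kind of growth is tied to Moore's Conjecture. This predicts that, for each prime $p$, a simply-connected finite complex is rationally hyperbolic exactly when it has no homotopy exponent at $p$, that is, when no power of $p$ kills all the $p$-torsion in its homotopy groups. Huang and Wu~\cite{HW} proposed counting the torsion as well.

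\begin{definition}\label{hyperbolic}
Let $t_n$ count the $\Z/p^r$-summands of $\bigoplus_{i\le n}\pi_i(X)$. We call $X$ \emph{$\Z/p^r$-hyperbolic} if $\liminf_n(\log t_n)/n>0$.
\end{definition}

The result to be proved is \cite[Theorem 1.5]{HT}.

\begin{theorem}[Huang--Theriault]\label{main}
Suppose given a homotopy cofibration $\cofib$ of simply-connected finite $CW$-complexes. Assume that $\Omega h$ admits a right homotopy inverse and that neither $A$ nor $Z$ is rationally contractible.
\begin{enumerate}
\item[(a)] If $\li(\pi_*(Z))<\li(\pi_*(Y))$ and $0<\li(H_*(\Omega Y;\Q))<\infty$, then $\calL Y$ has good exponential growth.
\item[(b)] The same conclusion holds if $Z$ is rationally hyperbolic and the Lie algebra $L_Z=\pi_*(\Omega Z)\otimes\Q$ is finitely generated.
\item[(c)] The space $Y$ is rationally hyperbolic. It is $\Z/p^r$-hyperbolic for every $r\ge1$ and every sufficiently large prime $p$ at which $H_*(Y;\Z)$ has no torsion.
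\end{enumerate}
\end{theorem}

We also prove the three sharper forms given in \cite[Theorems 2.5 and 4.1, Corollary 5.3]{HT}. They appear below as Theorem~\ref{strong}, Theorem~\ref{divergent} and Corollary~\ref{torsion}.

Huang and Theriault obtain (a) and (b) by way of the homotopy fibre $F$ of $h$. A decomposition of Beben and Theriault~\cite{BT} shows that $F$ is rationally a wedge of spheres. One theorem of~\cite{FHT2} then gives good exponential growth for $\calL F$, and a second carries it over to $\calL Y$. The estimates of Betti numbers all lie in those two theorems. Our proof of (a) and (b) does not use the fibre, so there is no growth to carry over. With $W=\widetilde H_*(A;\Q)\otimes H_*(\Omega Z;\Q)$ and $TW$ its tensor algebra, one filtration of the Adams--Hilton model of $Y$ shows that
\[\dim H_n(\calL Y;\Q)+\dim H_{n+1}(\calL Z;\Q)\ \ge\ \dim\big(TW/[TW,TW]\big)_n .\]
It then remains to count words up to rotation.

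This gives more than Definition~\ref{controlled} asks for, since the growth rate is attained along an arithmetic progression. A short supplement, Corollary~\ref{always}, shows that the hypotheses particular to (a) and (b) are unnecessary. For (c) we keep the strategy of~\cite{HT}, which is to split the loops on a wedge of two spheres off $\Omega Y$. We shorten it, and include proofs of the decomposition and the growth statement that are quoted there.

Section~\ref{sec:strong} proves the inequality and part (a). Section~\ref{sec:div} proves part (b) and the supplement. Section~\ref{sec:torsion}, which is independent of the other two, proves part (c).

\section{Exponential growth in $H_*(\calL Y;\Q)$: the strongly inert case}\label{sec:strong}

In this section and the next, chains and homology are rational, and spaces have rational homology of finite type. Write $V(z)=\sum_n\dim V_n\,z^n$ for the Hilbert series of $V$, and $\rho_V=e^{-\li(V)}$ for its radius of convergence. When $V=H_*(X)$ these are written $X(z)$ and $\rho_X$. We begin with two classical results.

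\begin{theorem}[Adams--Hilton \cite{AH}]\label{AH}
Let $\cofib$ be a homotopy cofibration of simply-connected spaces and put $V=\widetilde H_*(A)$. There is a differential graded algebra $R=(T(V\oplus E),d)$, with $E$ positively graded and $dV=0$, such that $R$ and
\[\bar R=R/(V)=(TE,\bar d)\]
are quasi-isomorphic as algebras to $C_*(\Omega Y)$ and $C_*(\Omega Z)$, and the projection $R\to\bar R$ induces $(\Omega h)_*$ in homology.\qed
\end{theorem}

This is the usual model with a generator of degree $i-1$ for each $i$-cell, $i\ge2$. It is formed after replacing $\Sigma A$ by a rationally equivalent wedge of spheres and making that wedge a subcomplex of $Y$. Collapsing the subcomplex deletes its generators. One may equally take the enveloping algebra of a free Lie model of $f$; see \cite[\S\S24, 26]{FHT1}. A simply-connected finite complex $X$ has a finitely generated Adams--Hilton model, so $\rho_{\Omega X}>0$.

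For a differential graded algebra $R$, let $\CH(R)=\bigoplus_{j\ge0}R\otimes(sR)^{\otimes j}$ be its Hochschild complex.

\begin{theorem}[Goodwillie \cite{Go}, Burghelea--Fiedorowicz \cite{BF}]\label{HH}
If $R$ is quasi-isomorphic as an algebra to $C_*(\Omega X)$, then $H_*(\CH(R))\cong H_*(\calL X)$.\qed
\end{theorem}

Let $R_\natural=R/[R,R]$ be the quotient of $R$ by the linear span of the graded commutators. We use only two properties of $\CH$, both immediate from its definition. It preserves surjections, and the quotient map $R\to R_\natural$ is a composite of natural chain maps
\begin{equation}\label{trace}
R\longrightarrow\CH(R)\longrightarrow R_\natural ,
\end{equation}
given by the inclusion of, and the projection to, the summand $j=0$.

The following comparison is well known.

\begin{lemma}\label{compare}
Let $X$ be simply-connected, let $P=\pi_*(X)\otimes\Q$ and let $0<t<1$. Then $P(t)<\infty$ if and only if $\Omega X(t)<\infty$, and in that case $\calL X(t)<\infty$.
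\end{lemma}

\begin{proof}
Let $U$ be positively graded. In the Hilbert series of the free graded-commutative algebra $\Lambda U$, a generator of degree $i$ contributes a factor $1+t^i$ or $(1-t^i)^{-1}$. Hence $U(t)\le\Lambda U(t)\le\exp\big(U(t)/(1-t)\big)$. Now take $U$ to be the dual of $P$, and let $U'$ be $U$ with degrees lowered by one. Then $H^*(\Omega X)\cong\Lambda U'$, and $H^*(\calL X)$ is the cohomology of a differential on $\Lambda(U\oplus U')$ \cite[\S\S15, 16]{FHT1}.
\end{proof}

As in~\cite{HT}, the map $f$ in a homotopy cofibration $\cofib$ is called \emph{inert} if $\pi_*(h)\otimes\Q$ is onto. It is \emph{strongly inert} if in addition $\li(\pi_*(Z))<\li(\pi_*(Y))$. By the Milnor--Moore theorem, $H_*(\Omega X)$ is the enveloping algebra of $L_X$. So if $f$ is inert then $(\Omega h)_*$ is onto in homology.

\begin{proposition}\label{key}
Let $\cofib$ be a homotopy cofibration of simply-connected spaces with $f$ inert, and put $W=\widetilde H_*(A)\otimes H_*(\Omega Z)$. Then
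\begin{equation}\label{series}
\Omega Y(z)=\Omega Z(z)\cdot TW(z),
\end{equation}
and for all $n\ge1$,
\begin{equation}\label{bound}
\dim H_n(\calL Y)+\dim H_{n+1}(\calL Z)\ge\dim\big((TW)_\natural\big)_n .
\end{equation}
\end{proposition}

\begin{proof}
Take $R$ and $\bar R$ from Theorem~\ref{AH} and put $B=H_*(\bar R)$, so that $W=V\otimes B$. Define the \emph{weight} of a word in $R$ to be its number of letters from $V$. The space $R_\natural$ consists of words modulo rotation, with Koszul signs. A word of weight $k\ge1$ can be rotated in exactly $k$ ways so as to begin with a letter from $V$. Thus, with $I=\ker(R_\natural\to\bar R_\natural)$, the decompositions by weight are
\[R=\bigoplus_{k\ge0}\bar R\otimes(V\otimes\bar R)^{\otimes k},\qquad
I=\bigoplus_{k\ge1}\big((V\otimes\bar R)^{\otimes k}\big)_{\Z/k},\]
where the subscript denotes coinvariants under cyclic permutation of the $k$ blocks.

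Since $dV=0$, the differential never lowers weight, and its weight-preserving part is $\bar d$ acting on the factors $\bar R$. Filter $R$ and $I$ by the subcomplexes of weight at least $k$. These filtrations are finite in each degree because $V$ is positively graded. Over $\Q$, homology commutes with tensor products and with coinvariants of finite groups. So the two spectral sequences have first pages
\[\bigoplus_{k\ge0}B\otimes W^{\otimes k}=B\otimes TW,\qquad
\bigoplus_{k\ge1}(W^{\otimes k})_{\Z/k}=\big((TW)_\natural\big)_{>0}.\]

As $f$ is inert, for each $b\in B$ there is a cycle $\hat b\in R$ whose weight zero component represents $b$. For $v_1,\dots,v_k\in V$ the product
\[\hat b_0\,v_1\hat b_1\cdots v_k\hat b_k\]
is a cycle of filtration $k$, and its weight $k$ component represents $b_0\otimes v_1\otimes b_1\otimes\cdots\otimes v_k\otimes b_k$. These cycles span the first page for $R$. The images of those with $\hat b_0=1$ and $k\ge1$ span the first page for $I$. Hence both spectral sequences collapse. The first gives~\eqref{series}. The second shows that $H_n(I)\cong((TW)_\natural)_n$ for $n\ge1$, and that $H_*(I)$ is spanned by the images of the cycles $v_1\hat b_1\cdots v_k\hat b_k$.

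These last cycles vanish in $\bar R$, so they lie in $K=\ker(\CH(R)\to\CH(\bar R))$. The chain map $K\to I$ induced by~\eqref{trace} is therefore onto in homology. Now~\eqref{bound} follows from the exact sequence
\[H_{n+1}(\calL Z)\longrightarrow H_n(K)\longrightarrow H_n(\calL Y)\]
given by Theorem~\ref{HH}.
\end{proof}

The next theorem contains \cite[Theorem 2.5]{HT}.

\begin{theorem}\label{strong}
Let $\cofib$ be a homotopy cofibration of simply-connected spaces with $f$ strongly inert and $0<\li(H_*(\Omega Y))<\infty$. Then $\calL Y$ has good exponential growth. Moreover, for some integer $g\ge1$,
\[\lim_{n\to\infty,\ g\mid n}\frac{\log\dim H_n(\calL Y)}{n}=\li(H_*(\Omega Y)).\]
\end{theorem}

\begin{proof}
Put $\rho=\rho_{\Omega Y}\in(0,1)$. By Lemma~\ref{compare}, $\rho_{\calL Y}\ge\rho$, and the series of $\pi_*(Y)\otimes\Q$ has radius $\rho$. Strong inertness and the same lemma give $t\in(\rho,1)$ at which $\Omega Z(t)$ and $\calL Z(t)$ are finite. Hence $\dim H_{n+1}(\calL Z)=O(t^{-n})$, and~\eqref{series} forces $\rho_{TW}=\rho$.

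Fix a homogeneous basis of $W$. Let $g$ be the greatest common divisor of its degrees, and let $w_n$ be the number of words of degree $n$ in this basis. Then $w_n=0$ unless $g\mid n$, and $w_n>0$ for all large multiples of $g$. Concatenation gives $w_{m+n}\ge w_mw_n$. By Fekete's lemma, $w_n\le\rho^{-n}$ for all $n$, and $w_n^{1/n}\to\rho^{-1}$ along the multiples of $g$.

A word of degree $n$ that is a proper power is determined by a word of degree at most $n/2$, so there are at most $n\rho^{-n/2}$ of these. The other words fall into free orbits under rotation. Each such orbit has at most $n$ elements and contributes one dimension to $(TW)_\natural$, whatever the signs. So~\eqref{bound} gives
\[\dim H_n(\calL Y)\ \ge\ \frac{w_n}{n}-\rho^{-n/2}-O(t^{-n}).\]
Both $\rho^{-1/2}$ and $t^{-1}$ are smaller than $\rho^{-1}$. Together with $\rho_{\calL Y}\ge\rho$, this proves the limit formula and shows that $\rho_{\calL Y}=\rho$. Given $\lambda>1$, the multiples of $g$ from a large enough one onwards form a sequence as in Definition~\ref{controlled}.
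\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(a)]
A right homotopy inverse of $\Omega h$ makes $f$ inert. The two conditions in (a) supply the remaining hypotheses of Theorem~\ref{strong}.
\end{proof}

Proposition~\ref{key} has several antecedents. Formula~\eqref{series} is the Hilbert series identity of Anick for strongly free sets~\cite{A1} and of Halperin and Lemaire for inert sequences~\cite{HL}. Counting cyclic words is the classical method for wedges of spheres~\cite{V}. The use of $R_\natural$ comes from Feigin and Tsygan's description of cyclic homology~\cite{FT}, although that description is not needed here. The closest algebraic work we know is L\"ofwall's~\cite{Lo}, on the cyclic homology of quotients of graded algebras by strongly free sets. What we add is the inequality~\eqref{bound} for an arbitrary inert map, and its use in place of \cite[Theorems 1 and 3]{FHT2}.

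\section{Exponential growth in $H_*(\calL Y;\Q)$: the divergent case}\label{sec:div}

F\'elix, Halperin and Thomas~\cite{FHT3} obtained good exponential growth from the divergence of a Hilbert series at its radius of convergence. Write $V(\rho_V)$ for the limit of $V(t)$ as $t$ increases to $\rho_V$. When $\rho_V$ is finite, this is the sum of the series at $\rho_V$. The following is \cite[Theorem 4.1]{HT}. The comparison of radii made there can be read off from~\eqref{series}.

\begin{theorem}\label{divergent}
Let $\cofib$ be a homotopy cofibration of simply-connected spaces with $f$ inert. If $\widetilde H_*(A)\ne0$, $\rho_{\Omega Y}>0$ and $\Omega Z(\rho_{\Omega Z})=\infty$, then $f$ is strongly inert and the conclusions of Theorem~\ref{strong} hold.
\end{theorem}

\begin{proof}
The hypotheses imply that $W(t)\to\infty$ as $t$ increases to $\rho_{\Omega Z}$, and that $\dim W\ge2$. So $W(t)\ge1$ for some $t<\min\{1,\rho_{\Omega Z}\}$. Then $TW(t)=\sum_kW(t)^k$ diverges, and~\eqref{series} gives
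\[0<\rho_{\Omega Y}<\min\{1,\rho_{\Omega Z}\}.\]
By Lemma~\ref{compare}, $f$ is strongly inert, and Theorem~\ref{strong} applies.
\end{proof}

To deduce part (b) we need an observation of Anick~\cite{A2}, which has a quick proof.

\begin{lemma}\label{fg}
If $B\ne\Q$ is a finitely generated connected graded algebra, then $B(\rho_B)=\infty$.
\end{lemma}

\begin{proof}
Finite generation gives $\rho=\rho_B>0$, and the case $\rho=\infty$ is clear. Suppose that $\rho$ and $c=B(\rho)$ are finite, and put $\tau_m=\sum_{i\ge m}\dim B_i\,\rho^i$. Let $D$ bound the degrees of the generators. A monomial of degree at least $m$ has an initial segment with degree in $[m,m+D)$. Therefore
\begin{equation}\label{tail}
\tau_m\le c\,(\tau_m-\tau_{m+D})\qquad\text{for all }m\ge1.
\end{equation}
This says that $\tau_{m+D}\le(1-1/c)\tau_m$. So $\dim B_m\,\rho^m$ decays geometrically, which is impossible when $\rho$ is the radius of convergence.
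\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(b)]
The algebra $H_*(\Omega Z)$ is the enveloping algebra of $L_Z\ne0$, so it is finitely generated and $\Omega Z(\rho_{\Omega Z})=\infty$ by Lemma~\ref{fg}. The map $f$ is inert, $\widetilde H_*(A)\neq0$, and $\rho_{\Omega Y}>0$ because $Y$ is finite. Apply Theorem~\ref{divergent}.
\end{proof}

The rest of this section is not needed for Theorem~\ref{main}. In~\cite{FHT3} and~\cite{HT} the divergence condition is a hypothesis, noted to hold for all known rationally hyperbolic finite complexes. In fact it always holds, because~\eqref{tail} can be proved on the chain level.

\begin{proposition}\label{finite}
If $Z$ is a simply-connected finite $CW$-complex that is not rationally contractible, then $\Omega Z(\rho_{\Omega Z})=\infty$.
\end{proposition}

\begin{proof}
Let $S$ be an Adams--Hilton model of $Z$, and put $B=H_*(S)$, $\rho=\rho_B>0$ and $D=\dim Z$. As before, suppose that $\rho$ and $B(\rho)$ are finite and define $\tau_m$. It suffices to prove~\eqref{tail} for some constant $c$.

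For a non-negatively graded differential right $S$-module $M$, put $G(M)=\Tor^S(M,\Q)$. Thus $G(S)=\Q$ and $G(\Q)=H_*(Z)$. Filter the bar construction $M\otimes T(sS_{>0})$ by the degree in $T(sS_{>0})$, and filter the bar resolution $M\otimes T(sS_{>0})\otimes S$ by the degree in its first two factors. This gives first quadrant spectral sequences
\[E^2=H_*(M)\otimes H_*(Z)\Longrightarrow G(M),\qquad E^2=G(M)\otimes B\Longrightarrow H_*(M).\]

Let $M\subset S$ consist of the cycles of degree $m$ and all elements of higher degree. Then $H_*(M)=B_{\ge m}$ and $H_*(S/M)=B_{<m}$. By the first spectral sequence, $G(S/M)$ vanishes in degrees at least $m+D$. By the long exact sequence for $\Tor$, so does $G(M)$. In the first spectral sequence for $M$, only the $B_i$ with $m\le i<m+D$ contribute to the remaining degrees. Hence $G(M)(\rho)\le Z(\rho)(\tau_m-\tau_{m+D})$. The second spectral sequence gives $\tau_m\le G(M)(\rho)\,B(\rho)$. So~\eqref{tail} holds with $c=Z(\rho)B(\rho)$.
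\end{proof}

Combining Proposition~\ref{finite} with Theorem~\ref{divergent} gives a common strengthening of parts (a) and (b).

\begin{corollary}\label{always}
Let $\cofib$ be a homotopy cofibration of simply-connected finite $CW$-complexes in which neither $A$ nor $Z$ is rationally contractible. If $f$ is inert, then it is strongly inert and $\calL Y$ has good exponential growth.\qed
\end{corollary}

\section{Exponential growth of torsion in homotopy groups}\label{sec:torsion}

We now work integrally. Two lemmas are needed. The first is the decomposition of Beben and Theriault \cite[Proposition 3.5]{BT}, which we prove by a Mayer--Vietoris argument.

\begin{lemma}\label{fibre}
Let $\cofib$ be a homotopy cofibration of simply-connected spaces. If $\Omega h$ has a right homotopy inverse, then the homotopy fibre $F$ of $h$ is homotopy equivalent to $\Sigma A\wedge(\Omega Z)_+$, and $\Omega Y\simeq\Omega F\times\Omega Z$.
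\end{lemma}

\begin{proof}
The right inverse gives the product decomposition, shows that $F$ is simply-connected, and makes the connecting map $\Omega Z\to F$ null homotopic. Restrict the path fibration of $Z=Y\cup_fC\Sigma A$ to $Y$ and to the cone, over which it is trivial. This exhibits the contractible path space as the homotopy pushout of
\[F\xleftarrow{\ \theta\ }\Sigma A\times\Omega Z\xrightarrow{\ \mathrm{pr}\ }\Omega Z,\]
where $\theta$ restricts to the connecting map on $\ast\times\Omega Z$. Therefore $\theta\simeq\bar\theta\circ q$, where $q\colon\Sigma A\times\Omega Z\to\Sigma A\wedge(\Omega Z)_+$ collapses $\ast\times\Omega Z$.

In reduced integral homology, $(\theta_*,\mathrm{pr}_*)$ is an isomorphism by the Mayer--Vietoris sequence. So $\theta_*$ restricts to an isomorphism on $\ker\mathrm{pr}_*$. The same is true of $q_*$, since $\mathrm{pr}$ is a retraction onto $\ast\times\Omega Z$. Thus $\bar\theta$ is a homology isomorphism of simply-connected spaces, and hence a homotopy equivalence.
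\end{proof}

For an $s$-connected finite complex $X$ of dimension $d$, with $s\ge0$, let $\calP(X)$ be the finite set of primes used in~\cite{HT}. A prime $p$ lies outside it exactly when $d\le s+2p-2$ and $H_*(X;\Z)$ has no $p$-torsion. Away from these primes, \cite[Lemma 5.1]{HT} splits all of $\Sigma X$ into spheres. We need only one bottom sphere, and obtain it by the lifting argument of Huang \cite[Section 2]{Hu}.

\begin{lemma}\label{sphere}
Let $X$ be a connected finite complex with $\widetilde H_*(X;\Q)\ne0$, and let $k$ be the lowest degree of this homology. Localize away from a set of primes $\calP\supseteq\calP(X)$. Then $S^{k+1}$ is a retract of $\Sigma X$. If $X$ is simply-connected, then $S^{k+1}$ is also a retract of $\Sigma^2\Omega X$.
\end{lemma}

\begin{proof}
The localized homology of $X$ is free and begins in degree $k$. Choose $x\in H_k(X)$ and $\xi\in H^k(X)$ with $\langle\xi,x\rangle=1$. Let $N$ be $S^k$ if $k$ is odd and $\Omega S^{k+1}$ if $k$ is even. By Serre~\cite{Se}, $\pi_i(N)$ is finite for $i>k$ and has no $p$-torsion for $i<k+2p-3$. For $p\notin\calP$ we have $d\le s+2p-2\le k+2p-3$. So after localization $\pi_i(N)=0$ for $k<i<d$, and there is no obstruction to lifting $\xi$ through $N\to K(\pi_k(N),k)$. Compose a lift with the natural map $N\to\Omega S^{k+1}$ and take the adjoint. The result is a map $\varphi\colon\Sigma X\to S^{k+1}$ sending the suspension of $x$ to a generator. That suspension is spherical by the Hurewicz theorem, which proves the first claim.

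If $X$ is simply-connected, then $x$ itself is represented by a map $S^k\to X$. This map factors through the evaluation $\Sigma\Omega X\to X$. Suspending gives a homotopy equivalence
\[S^{k+1}\longrightarrow\Sigma^2\Omega X\longrightarrow\Sigma X\xrightarrow{\ \varphi\ }S^{k+1}.\qedhere\]
\end{proof}

We can now recover \cite[Theorem 5.2 and Corollary 5.3]{HT}.

\begin{theorem}\label{wedge}
Let $\cofib$ satisfy the standing hypotheses of Theorem~\ref{main}, and localize away from $\calP=\calP(A)\cup\calP(Z)$. Then $\Omega(S^m\vee S^n)$ is a retract of $\Omega Y$ for some $n>m\ge2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{sphere}, some $S^m$ with $m\ge2$ is a retract of $\Sigma A$, and some $S^l$ with $l\ge3$ is a retract of $\Sigma^2\Omega Z$. By Lemma~\ref{fibre}, the space $S^m\wedge(\Omega Z)_+\simeq S^m\vee\Sigma^m\Omega Z$ is a retract of $F$. Hence so is $S^m\vee S^{m+l-2}$. Finally, $\Omega F$ is a retract of $\Omega Y$.
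\end{proof}

The last step is Boyde's count for a wedge of two spheres~\cite{B}. It uses one fact about stable stems: each group $\Z/p^r$ is a direct summand of some $\pi_j^S$. For odd $p$, which is enough for Theorem~\ref{main}, take the $p$-component of the image of $J$ in degree $j=2p^{r-1}(p-1)-1$~\cite{Ad}. The statement for all primes is recorded in \cite[Lemma 3.4]{B}.

\begin{corollary}\label{torsion}
In the situation of Theorem~\ref{wedge}, $Y$ is rationally hyperbolic. For each prime $p\notin\calP$ it is $\Z/p^r$-hyperbolic for all $r\ge1$, and so has no homotopy exponent at $p$.
\end{corollary}

\begin{proof}
By Hilton's theorem~\cite{Hi}, $\pi_*(S^m\vee S^n)$ is a direct sum of groups $\pi_*(S^a)$, one for each basic product in two letters. The number of basic products of length $k$ is $\frac1k\sum_{e\mid k}\mu(e)2^{k/e}\sim2^k/k$, and their spheres satisfy $k<a\le kn$. There are infinitely many spheres, so $Y$ is rationally hyperbolic.

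Fix $p\notin\calP$ and $r\ge1$, and choose $j$ as above. If $k>j$, then for each sphere of length $k$ the group $\pi_{a+j}(S^a)$ is stable and has a $\Z/p^r$-summand. In the notation of Definition~\ref{hyperbolic} for $Y$, this gives $t_{kn+j}\ge(1+o(1))2^k/k$. As $t_i$ is non-decreasing, $\liminf_i(\log t_i)/i\ge(\log2)/n>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(c)]
The set $\calP$ is finite, so Corollary~\ref{torsion} applies to every sufficiently large prime.
\end{proof}

\end{document}
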